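\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\CC}{\mathbf C}
\newcommand{\io}{\int_\Omega}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\di}{\operatorname{div}}
\allowdisplaybreaks

\title{A direct existence proof for a PDE system describing\\
phase separation and damage with inertial effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinemann and Kraus proved that a Cahn--Hilliard system coupled with undamped
elastodynamics and an irreversible damage law has weak solutions on Lipschitz
domains with mixed boundary conditions. We give a simpler proof of their theorem,
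which uses one time discretization and one limit passage. No regularization is
introduced, the discrete energy inequality has no error terms, and no gradient has
to converge strongly. The proof also yields a formula for the multiplier of the
damage constraint and the energy inequality at every time.
\end{abstract}

\noindent{\it AMS Subject classifications:} 35L51, 35K86, 35K55, 49J40, 74A45, 82C26.\\[1mm]
{\it Keywords:} Cahn--Hilliard system, damage, inertia, doubly nonlinear
inclusions, weak solutions, time discretization.

\section{Introduction}

A solder alloy ages in two ways at once. Its components separate into phases, and
mechanical loads open microcracks. Both processes change the stress and are in turn
driven by it, so they have to be studied together.

For phase separation in elastic solids we refer to Garcke \cite{Gar00}, and for the
gradient theory of damage to Fr\'emond and Nedjar \cite{FN96}. Heinemann and Kraus
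coupled the two models under a quasi-static balance of forces in \cite{HK11}. There
they expressed the damage law by a one-sided variational inequality and an energy
inequality. They added inertia to the pure damage model in \cite{HK15a} and to the
coupled model in \cite{HK15b}. The later thermal model of \cite{HKRR17} has
viscosity in the stress and in the chemical potential and is posed on smooth
domains, so it does not contain this case.

The proof in \cite{HK15b}, which is the only one known to us, has two stages. A
fourth-order term is added to the balance of forces and a viscous term to the
chemical potential. The resulting system is solved by time discretization, and the
added terms serve to control four error terms in the discrete energy inequality. A
second limit then removes the regularization. Both stages establish strong
convergence of the damage gradient by means of the approximation technique of
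\cite{HK11}. The second stage also needs four auxiliary weak limits to recover the
multiplier, and a density theorem for mixed boundary conditions.

Our aim is to prove the main theorem of \cite{HK15b} without any of these steps. Two
observations make this possible.
\begin{itemize}
\item If the damage is updated first, and the derivatives of the non-convex
functions are replaced by difference quotients, then the scheme satisfies the
required energy inequality with no error. Nothing is left for a regularization to do.
\item The discrete damage inequality can be tested with the single function
$(z+\lambda\zeta-\delta_\tau)^+$, where $z$ is the limit damage, $\zeta\le0$, and
$\delta_\tau$ is the uniform distance from $z$ to its approximation. Lower
semicontinuity then suffices as the time step $\tau$ tends to $0$, and the
multiplier appears as $\lambda\searrow0$.
\end{itemize}

The individual devices are known, and our contribution is their combination.
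Alternating schemes for dynamic phase-field fracture were analyzed by Larsen, Ortner
and S\"uli \cite{LOS10}. The work closest in method is that of Caponi \cite{Cap20},
who treats undamped elastodynamics by such a scheme and writes the damage inequality
with differences of energies. His model has a convex degradation function, no lower
bound on the damage variable and no phase separation. Difference quotients as a way
to exact discrete energy laws occur in Du and Nicolaides \cite{DN91} for the
Cahn--Hilliard equation and, together with splitting, in the work of
Roub\'{\i}\v{c}ek and Panagiotopoulos \cite{RP17,Rou19} on inelastic solids.
Lowering a competitor by a uniform distance and truncating at zero is an idea of
Mielke and Roub\'{\i}\v{c}ek \cite{MR06}. The Cahn--Hilliard step is solved by the
usual $H^{-1}$-minimization, as in \cite{Gar00}. The formula for the multiplier is
the one that \cite{HK15a,HK15b} obtain for their regularized systems.

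\subsection{Energies and evolutionary equations}

The unknowns are the concentration $c$, the chemical potential $\mu$, the
displacement $u$ and the damage variable $z$. Let $\e(u)$ be the symmetric part of
$\nabla u$ and let $e^*$ be a fixed symmetric matrix. The elastic strain, the stress
and the elastic energy density are
\[
e:=\e(u)-c\,e^*,\qquad \sigma:=\CC(z)e,\qquad W:=\tfrac12\CC(z)e:e .
\]
The partial derivatives of $W$ with respect to $\e(u)$, $c$ and $z$ are thus
$\sigma$, $-\sigma:e^*$ and $\frac12\CC'(z)e:e$. The free energy is
\begin{equation}\label{eq:E}
\mathcal E(c,u,z):=\io\Big(\tfrac1p|\nabla z|^p+\tfrac12|\nabla c|^2
+\tfrac12\CC(z)e:e+f(z)+\Psi(c)\Big),
\end{equation}
and the evolution in $\Omega\times(0,T)$ is governed by
\begin{subequations}\label{eq:PDE}
\begin{align}
&\textit{diffusion:}&&\partial_tc=\di(m(c,z)\nabla\mu),\qquad
 \mu=-\Delta c-\sigma:e^*+\Psi'(c),\\
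&\textit{balance of forces:}&&\partial_{tt}u-\di\sigma=l,\\
&\textit{damage evolution:}&&\partial_tz-\Delta_pz+\tfrac12\CC'(z)e:e+f'(z)+\xi+\varphi=0,\\
&&&\xi\in\partial I_{[0,\infty)}(z),\qquad\varphi\in\partial I_{(-\infty,0]}(\partial_tz).
\end{align}
\end{subequations}
Here $I_K$ is the indicator function of $K$. We prescribe $u=b$ on a part $\GD$ of
the boundary and initial values $c^0,u^0,v^0,z^0$ for $c,u,\partial_tu,z$. All other
boundary conditions are the natural homogeneous ones.

Section~\ref{sec:ass} lists the hypotheses, Section~\ref{sec:main} states the
theorem, and Section~\ref{sec:proof} proves it.

\section{Notation and assumptions}\label{sec:ass}

Let $n\in\{1,2,3\}$ and $p>n$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain
and let $\GD\subset\partial\Omega$ have positive surface measure. We put
$\Omega_t:=\Omega\times(0,t)$ and
\[
V:=\{w\in H^1(\Omega;\R^n)\mid w=0\text{ on }\GD\},\qquad
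H_0:=\Big\{d\in H^1(\Omega)\Bigm|\io d=0\Big\}.
\]
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $a^+$ for $\max\{a,0\}$. The
domain and target of a function space, and the Lebesgue measure in an integral, are
usually omitted.

The coefficients are subject to the following conditions, with positive constants
$\eta,C_1,C_2,C$.
\begin{itemize}
\item[(A1)] $\CC$ is a $C^1$-function on $[0,1]$ with values in the symmetric linear
maps of $\R^{n\times n}$. For all symmetric $e$ and all $z\in[0,1]$ we have
$\CC(z)e:e\ge\eta|e|^2$ and $\CC'(z)e:e\ge0$.
\item[(A2)] $m\in C(\R\times[0,1])$ with $C_1\le m\le C_2$, and $f\in C^1([0,1])$
with $f\ge0$.
\item[(A3)] $\Psi=\Psi_1+\Psi_2$, where $\Psi_1,\Psi_2\in C^1(\R)$, $\Psi_1$ is
convex and non-negative, and
\[
|\Psi'(c)|\le C(1+|c|^{q-1}),\qquad|\Psi_2'(c)|\le C(1+|c|).
\]
Here $2\le q<\infty$, and $q<6$ if $n=3$.
\end{itemize}
These conditions include those of \cite{HK15b}, where $q=1+2^\star/2$ with the
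Sobolev exponent $2^\star$, so that $q=4$ for $n=3$. For $n=1$ the bound on $\Psi'$
may be dropped, if one reads $C(\overline\Omega)$ for $L^q$ in what follows.

We use the compact embeddings $W^{1,p}\Subset C(\overline\Omega)$ and
$H^1\Subset L^q$, the inequalities of Poincar\'e and Gronwall, and Korn's inequality
$\|w\|_{H^1}\le C\|\e(w)\|$ for $w\in V$. We also use the following form of the
Aubin--Lions lemma \cite[Corollary~4]{Sim87}.
\begin{itemize}
\item[(AL)] Let $X\Subset B\hookrightarrow Y$ be Banach spaces. A family that is
bounded in $L^\infty(0,T;X)$, and whose time derivatives are bounded in
$L^2(0,T;Y)$, is relatively compact in $C([0,T];B)$.
\end{itemize}

\section{Main result}\label{sec:main}

We consider data
\begin{equation}\label{eq:data}
\begin{gathered}
b\in H^1(0,T;H^1)\cap W^{2,1}(0,T;L^2),\qquad l\in L^2(0,T;L^2),\\
c^0\in H^1,\qquad u^0\in b(0)+V,\qquad v^0\in L^2,\qquad
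z^0\in W^{1,p}\text{ with }0\le z^0\le1 .
\end{gathered}
\end{equation}
The notion of solution is that of \cite[Definition~3.1]{HK15b}.

\begin{definition}[Weak solution]\label{def}
We call $(c,u,z,\mu,\xi)$ a weak solution of \eqref{eq:PDE} if the following holds.
\begin{itemize}
\item Regularity, initial values and constraints:
\begin{align*}
&c\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)^*),\qquad\mu\in L^2(0,T;H^1),\qquad
 \xi\in L^\infty(0,T;L^1),\\
&u\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)\cap H^2(0,T;V^*),\\
&\qquad u=b\text{ on }\GD\times(0,T),\quad u(0)=u^0,\quad\partial_tu(0)=v^0,\\
&z\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2),\quad z(0)=z^0,\quad z\ge0,\quad\partial_tz\le0 .
\end{align*}
\item For all $\zeta\in L^2(0,T;H^1)\cap H^1(0,T;L^2)$ with $\zeta(T)=0$,
\begin{equation}\label{w1}
\int_{\Omega_T}(c-c^0)\,\partial_t\zeta=\int_{\Omega_T}m(c,z)\nabla\mu\cdot\nabla\zeta .
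\end{equation}
\item For a.e.\ $t\in(0,T)$, with $\gamma:=\partial_tz+\frac12\CC'(z)e:e+f'(z)$,
\begin{align}
&\io\mu\zeta=\io\big(\nabla c\cdot\nabla\zeta+(\Psi'(c)-\sigma:e^*)\zeta\big)
 &&\text{for all }\zeta\in H^1,\label{w2}\\
&\langle\partial_{tt}u,\zeta\rangle+\io\sigma:\e(\zeta)=\io l\cdot\zeta
 &&\text{for all }\zeta\in V,\label{w3}\\
&0\le\io\big(|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta+(\gamma+\xi)\zeta\big)
 &&\text{for all }\zeta\in W^{1,p},\ \zeta\le0,\label{w4}\\
&0\ge\io\xi(\zeta-z)&&\text{for all }\zeta\in L^\infty,\ \zeta\ge0.\label{w5}
\end{align}
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{w6}
\mathcal E(t)+\tfrac12\|\partial_tu(t)\|^2+\mathcal D(t)
\le\mathcal E(0)+\tfrac12\|v^0\|^2+\mathcal W_{\rm ext}(t),
\end{equation}
where $\mathcal E(t):=\mathcal E(c(t),u(t),z(t))$ and
\begin{align*}
\mathcal D(t):={}&\int_{\Omega_t}\big(|\partial_tz|^2+m(c,z)|\nabla\mu|^2\big),\\
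\mathcal W_{\rm ext}(t):={}&\int_{\Omega_t}\big(\sigma:\e(\partial_tb)
 -\partial_tu\cdot\partial_{tt}b+l\cdot(\partial_tu-\partial_tb)\big)\\
&+\io\big(\partial_tu(t)\cdot\partial_tb(t)-v^0\cdot\partial_tb(0)\big).
\end{align*}
\end{itemize}
\end{definition}

\begin{remark}
The condition $u^0-b(0)\in V$ is tacit in \cite{HK15b}, and it is necessary. For any
weak solution, $u-b$ lies in $L^\infty(0,T;V)\cap C([0,T];L^2)$ and hence takes
values in $V$ at every time.
\end{remark}

The first assertion below contains \cite[Theorem~3.3]{HK15b}, which assumes in
addition that $b\in H^1(0,T;H^2)$ and that the two parts of the boundary have
finitely many components.

\begin{theorem}\label{thm}
Assume {\rm(A1)--(A3)}. For all data \eqref{eq:data} there is a weak solution in the
sense of Definition~\ref{def}. It can be chosen such that
\begin{equation}\label{eq:xi}
\xi=-\chi_{\{z=0\}}\big(\tfrac12\CC'(z)e:e+f'(z)\big)^+
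\end{equation}
and such that \eqref{w6} holds for every $t\in[0,T]$, with the weakly continuous
representatives of $c,u,\partial_tu,z$.
\end{theorem}

\section{Proof of the existence theorem}\label{sec:proof}

\subsection{The time-discrete system}

We work with $w=u-b$ and its velocity $y=\partial_tw$. The corresponding force and
initial values are
\[
g:=l-\partial_{tt}b\in L^1(0,T;L^2),\qquad w^0:=u^0-b(0)\in V,\qquad
y^0:=v^0-\partial_tb(0)\in L^2 .
\]
For $h\in\{\CC,f,\Psi\}$ we define the difference quotient
$h[a,s]:=\int_0^1h'(a+\theta(s-a))\,\mathrm d\theta$. It is continuous in $(a,s)$
and satisfies
\begin{equation}\label{eq:dq}
h[a,s]\,(s-a)=h(s)-h(a),\qquad h[a,a]=h'(a).
\end{equation}
By (A3) we can fix $L>0$ such that, for all $a,d\in\R$,
\begin{equation}\label{eq:L}
\Psi(a)\ge-L(1+a^2),\qquad
\int_a^{a+d}\Psi[a,s]\,\mathrm ds\ge\Psi'(a)d-L(1+a^2+d^2).
\end{equation}
For the second bound, note that $\Psi_1[a,s]-\Psi_1'(a)$ has the sign of $s-a$ and
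that $|\Psi_2[a,s]-\Psi_2'(a)|\le C(1+|a|+|s-a|)$.

Let $\tau=T/N$ with $N\in\mathbb N$, let $b^k:=b(k\tau)$, and let $g^k$ be the mean
of $g$ over $((k-1)\tau,k\tau)$. For a sequence $(c^k,w^k,z^k)$ starting at
$(c^0,w^0,z^0)$ we put $e^k:=\e(w^k+b^k)-c^ke^*$ and, for $k\ge1$,
\begin{gather*}
y^k:=\frac{w^k-w^{k-1}}\tau,\qquad\sigma^k:=\CC(z^k)e^k,\qquad m^k:=m(c^{k-1},z^{k-1}),\\
G^k(x,s):=\frac{s-z^{k-1}(x)}\tau+\tfrac12\CC[z^{k-1}(x),s]\,e^{k-1}(x):e^{k-1}(x)
+f[z^{k-1}(x),s].
\end{gather*}
Finally, $\gamma^k(x):=G^k(x,z^k(x))$.

\begin{lemma}[Time-discrete solutions]\label{lem:scheme}
Let $2L^2C_2\tau\le1$. For $k=1,\dots,N$ there are $c^k,\mu^k\in H^1$, $w^k\in V$
and $z^k\in W^{1,p}$ with $0\le z^k\le z^{k-1}$ such that
\begin{align}
&\io\big((c^k-c^{k-1})\zeta+\tau m^k\nabla\mu^k\cdot\nabla\zeta\big)=0
 &&(\zeta\in H^1),\label{d1}\\
&\io\mu^k\zeta=\io\big(\nabla c^k\cdot\nabla\zeta+(\Psi[c^{k-1},c^k]-\sigma^k:e^*)\zeta\big)
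 &&(\zeta\in H^1),\label{d2}\\
&\io\big((y^k-y^{k-1})\cdot\zeta+\tau\sigma^k:\e(\zeta)\big)=\tau\io g^k\cdot\zeta
 &&(\zeta\in V),\label{d3}\\
&\io\big(\tfrac1p|\nabla z^k|^p+\gamma^k(z^k-\tilde z)\big)\le\io\tfrac1p|\nabla\tilde z|^p
 &&(\tilde z\in W^{1,p},\ 0\le\tilde z\le z^{k-1}).\label{d4}
\end{align}
\end{lemma}

\begin{proof}
We argue by induction on $k$. In this proof, $C$ may depend on $k$ and $\tau$.

\emph{Damage.} Let $z^k$ minimize
\[
z\mapsto\io\Big(\tfrac1p|\nabla z|^p+\int_0^{z(x)}G^k(x,s)\,\mathrm ds\Big)
\quad\text{on }\{z\in W^{1,p}\mid0\le z\le z^{k-1}\}.
\]
We have $|G^k|\le C(1+|e^{k-1}|^2)\in L^1$, so the second term is bounded and
continuous under uniform convergence. The direct method therefore gives a minimizer.
Compare $z^k$ with $z^k+\theta(\tilde z-z^k)$, use the convexity of the first term,
divide by $\theta$ and let $\theta\searrow0$. This gives \eqref{d4}.

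\emph{Concentration and displacement.} For $d\in H_0$ let $Sd\in H_0$ be the
Lax--Milgram solution of $\io m^k\nabla Sd\cdot\nabla\zeta=\io d\zeta$ for all
$\zeta\in H^1$. The form $\io d\,Sd'=\io m^k\nabla Sd\cdot\nabla Sd'$ is symmetric
and non-negative. Taking $\zeta=d$ gives
$\|d\|^2\le(C_2\io d\,Sd)^{1/2}\|\nabla d\|$, and hence
\begin{equation}\label{eq:interp}
L\|d\|^2\le\tfrac14\|\nabla d\|^2+\tfrac1{2\tau}\io d\,Sd
\end{equation}
by the restriction on $\tau$. For $(d,w)\in H_0\times V$ write $c=c^{k-1}+d$ and
$e=\e(w+b^k)-ce^*$, and consider
\begin{multline*}
\mathcal F(d,w):=\io\Big(\tfrac12|\nabla c|^2+\int_{c^{k-1}}^{c}\Psi[c^{k-1},s]\,\mathrm ds
+\tfrac1{2\tau}d\,Sd\\
+\tfrac12\CC(z^k)e:e+\tfrac12\Big|\frac{w-w^{k-1}}\tau-y^{k-1}\Big|^2-g^k\cdot w\Big).
\end{multline*}
By (A3), the term containing $\Psi$ is a $C^1$-functional of $c\in L^q$, so it is
weakly continuous on $H^1$. The other terms are convex and smooth. From
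\eqref{eq:L} and \eqref{eq:interp} we obtain
\[
\mathcal F(d,w)\ge\tfrac14\|\nabla d\|^2-C\|d\|_{H^1}+\tfrac\eta2\|e\|^2-C .
\]
Thus $\mathcal F$ is coercive by the inequalities of Poincar\'e and Korn. Let
$(c^k-c^{k-1},w^k)$ be a minimizer. Variation in $w$ gives \eqref{d3}. Put
$\mu^k:=-\frac1\tau S(c^k-c^{k-1})+\text{const}$, so that \eqref{d1} holds.
Variation in $d$ gives \eqref{d2} for $\zeta\in H_0$, and we choose the constant so
that \eqref{d2} holds for $\zeta=1$ as well.
\end{proof}

For any of these sequences $h^k$ and for $t\in((k-1)\tau,k\tau]$ we set
$t_\tau:=k\tau$, $h_\tau(t):=h^k$ and $h_\tau^-(t):=h^{k-1}$. The piecewise affine
interpolant is denoted by $\widehat h_\tau$. We also put
\[
\mathcal E^k:=\mathcal E(c^k,w^k+b^k,z^k),\qquad
\mathcal D_\tau(t):=\int_{\Omega_{t_\tau}}\big(|\partial_t\widehat z_\tau|^2+m_\tau|\nabla\mu_\tau|^2\big).
\]

\begin{lemma}[Discrete energy inequality]\label{lem:energy}
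For every $t\in(0,T]$,
\begin{equation}\label{d5}
\mathcal E_\tau(t)+\tfrac12\|y_\tau(t)\|^2+\mathcal D_\tau(t)
\le\mathcal E^0+\tfrac12\|y^0\|^2
+\int_{\Omega_{t_\tau}}\big(\sigma_\tau:\e(\partial_tb)+g\cdot y_\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E^{k-1/2}:=\mathcal E(c^{k-1},w^{k-1}+b^{k-1},z^k)$ be the energy after
the damage step. By \eqref{eq:dq}, inequality \eqref{d4} with $\tilde z=z^{k-1}$ reads
\[
\mathcal E^{k-1/2}+\tfrac1\tau\|z^k-z^{k-1}\|^2\le\mathcal E^{k-1}.
\]
Next, test \eqref{d1} with $\mu^k$, \eqref{d2} with $c^k-c^{k-1}$ and \eqref{d3} with
$y^k$. Using \eqref{eq:dq} again, we find
\begin{multline*}
\io\Big(y^k\cdot(y^k-y^{k-1})+\nabla c^k\cdot\nabla(c^k-c^{k-1})+\CC(z^k)e^k:(e^k-e^{k-1})\\
+\Psi(c^k)-\Psi(c^{k-1})+\tau m^k|\nabla\mu^k|^2\Big)
=\io\big(\sigma^k:\e(b^k-b^{k-1})+\tau g^k\cdot y^k\big).
\end{multline*}
Every non-negative symmetric bilinear form satisfies
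$B(a,a-a')\ge\frac12B(a,a)-\frac12B(a',a')$. Hence the left side is at least
\[
\mathcal E^k-\mathcal E^{k-1/2}+\tfrac12\|y^k\|^2-\tfrac12\|y^{k-1}\|^2+\tau\io m^k|\nabla\mu^k|^2 .
\]
The right side is the integral of $\sigma_\tau:\e(\partial_tb)+g\cdot y_\tau$ over
$\Omega\times((k-1)\tau,k\tau)$. Add the two estimates and sum over $k$.
\end{proof}

\begin{lemma}[A priori estimates]\label{lem:bounds}
For all small $\tau$, the following functions are bounded independently of $\tau$:
\begin{itemize}
\item[(i)] $z_\tau$, $c_\tau$, $w_\tau$, $y_\tau$ in $L^\infty(0,T;X)$ with
$X=W^{1,p}$, $H^1$, $V$, $L^2$, respectively;
\item[(ii)] $\partial_t\widehat z_\tau$, $\mu_\tau$, $\partial_t\widehat c_\tau$ in
$L^2(0,T;X)$ with $X=L^2$, $H^1$, $(H^1)^*$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Test \eqref{d1} with $c^k$, sum over $k$ and apply Young's inequality. This gives
\[
(L+1)\|c_\tau(t)\|^2\le C+\tfrac12\mathcal D_\tau(t)+C\int_0^{t_\tau}\|\nabla c_\tau\|^2 .
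\]
Add this to \eqref{d5} and use $\Psi(c)\ge-L(1+c^2)$. The step function
$Y:=1+\|\nabla z_\tau\|_{L^p}^p+\|c_\tau\|_{H^1}^2+\|e_\tau\|^2+\|y_\tau\|^2$ then satisfies
\[
Y(t)+\mathcal D_\tau(t)\le C+\int_0^{t_\tau}\kappa\,Y,\qquad
\kappa:=C\big(1+\|\partial_tb\|_{H^1}+\|g\|\big)\in L^1(0,T),
\]
with $C$ independent of $\tau$. For small $\tau$ we have
$\int_t^{t_\tau}\kappa Y=Y(t)\int_t^{t_\tau}\kappa\le\frac12Y(t)$ for all $t$, so
Gronwall's lemma bounds $Y$ and $\mathcal D_\tau$. Korn's inequality and
$0\le z_\tau\le1$ now give (i). The bound on $\mathcal D_\tau$ controls
$\partial_t\widehat z_\tau$ and $\nabla\mu_\tau$, and by \eqref{d1} also
$\partial_t\widehat c_\tau$. The mean of $\mu_\tau$ is bounded by \eqref{d2} with
$\zeta=1$, and Poincar\'e's inequality completes (ii).
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}[Convergence properties]\label{lem:conv}
There are $c,\mu,z$ with the properties in the first item of Definition~\ref{def},
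and $w\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2)$ with $w(0)=w^0$, such that the
following holds along a sequence $\tau\searrow0$. Here $e$ and $\sigma$ are formed
from $c$, $z$ and $u:=w+b$.
\begin{itemize}
\item[(i)] $z_\tau,z_\tau^-\to z$ in $C(\overline\Omega)$ and
$c_\tau,c_\tau^-,\widehat c_\tau\to c$ in $L^q$, uniformly in $t\in(0,T]$.
\item[(ii)] $z_\tau\rightharpoonup z$ in $W^{1,p}$, $c_\tau\rightharpoonup c$ in
$H^1$, and $e_\tau,e_\tau^-\rightharpoonup e$, $\sigma_\tau\rightharpoonup\sigma$ in
$L^2$. These convergences hold at every $t\in(0,T]$, and weakly-star in $L^\infty$
with respect to time.
\item[(iii)] $y_\tau\to\partial_tw$ weakly-star in $L^\infty(0,T;L^2)$. Moreover,
$\partial_t\widehat z_\tau\rightharpoonup\partial_tz$,
$\mu_\tau\rightharpoonup\mu$ and
$m_\tau^\alpha\nabla\mu_\tau\rightharpoonup m(c,z)^\alpha\nabla\mu$ in
$L^2(\Omega_T)$ for $\alpha\in\{\frac12,1\}$.
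\item[(iv)] $\Psi[c_\tau^-,c_\tau]\to\Psi'(c)$ in $L^{q/(q-1)}(\Omega_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $y_\tau=\partial_t\widehat w_\tau$. By Lemma~\ref{lem:bounds} and (AL),
a subsequence of $(\widehat z_\tau,\widehat c_\tau,\widehat w_\tau)$ converges to
some $(z,c,w)$ in $C([0,T];C(\overline\Omega)\times L^q\times L^2)$. The limit
inherits the bounds, the initial values and the sign conditions. Since
$h_\tau(t)=\widehat h_\tau(t_\tau)$ and $h_\tau^-(t)=\widehat h_\tau(t_\tau-\tau)$,
the step functions converge uniformly in $t$ to the same limits. This proves (i).

Together with Lemma~\ref{lem:bounds}(i) and $b\in C([0,T];H^1)$, it also gives (ii)
at every $t$. The weak-star convergences follow by dominated convergence. Along a
further subsequence, $\mu_\tau\rightharpoonup\mu$ in $L^2(0,T;H^1)$ and
$m_\tau\to m(c,z)$ boundedly and a.e., which yields (iii). Finally, (iv) follows
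from (i), since $\Psi[a,s]$ is continuous and bounded by
$C(1+|a|^{q-1}+|s|^{q-1})$.
\end{proof}

We shall use the following fact twice. Suppose that $\mathbf A_\tau\to\mathbf A$
uniformly, where $\mathbf A$ is bounded and non-negative on symmetric matrices, and
that $a_\tau\rightharpoonup a$ in $L^2$ with symmetric values. Then
\begin{equation}\label{eq:lsc}
\int\mathbf Aa:a\le\liminf_{\tau\searrow0}\int\mathbf A_\tau a_\tau:a_\tau .
\end{equation}
Indeed, replacing $\mathbf A_\tau$ by $\mathbf A$ changes the last integral by
$o(1)$, and the resulting functional is convex and continuous.

\begin{proof}[Proof of Theorem~\ref{thm}]
We take $c,u,z,\mu$ from Lemma~\ref{lem:conv} and define $\xi$ by \eqref{eq:xi}.
Below, $J$ denotes an arbitrary subinterval of $(0,T)$.
\begin{itemize}
\item (Cahn--Hilliard equation)\\
For $\zeta$ as in \eqref{w1}, equation \eqref{d1} and an integration by parts in time give
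\[
\int_{\Omega_T}(\widehat c_\tau-c^0)\,\partial_t\zeta=\int_{\Omega_T}m_\tau\nabla\mu_\tau\cdot\nabla\zeta .
\]
The limit of this identity is \eqref{w1}. Likewise, we integrate \eqref{d2} over $J$
and pass to the limit by Lemma~\ref{lem:conv}(ii)--(iv). Since $J$ is arbitrary and
$H^1$ is separable, \eqref{w2} follows.

\item (Balance of forces)\\
Summing \eqref{d3} gives, for $\zeta\in V$ and $t\in(0,T]$,
\[
\io(y_\tau(t)-y^0)\cdot\zeta=\int_{\Omega_{t_\tau}}\big(g\cdot\zeta-\sigma_\tau:\e(\zeta)\big).
\]
The right side converges, $V$ is dense in $L^2$, and $y_\tau(t)$ is bounded in
$L^2$. Hence $y_\tau(t)$ has a weak limit in $L^2$ for every $t$. By dominated
convergence and Lemma~\ref{lem:conv}(iii), these limits form a representative of
$\partial_tw$, which we use from now on:
\begin{equation}\label{eq:vel}
y_\tau(t)\rightharpoonup\partial_tw(t)\quad\text{in }L^2\text{ for every }t\in(0,T].
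\end{equation}
In terms of $u=w+b$, the limit identity is
\[
\io(\partial_tu(t)-v^0)\cdot\zeta=\int_{\Omega_t}\big(l\cdot\zeta-\sigma:\e(\zeta)\big).
\]
It shows that $u\in H^2(0,T;V^*)$, that $\partial_tu(0)=v^0$, and that \eqref{w3} holds.

\item (Variational inequality for $z$)\\
Fix $\zeta\in W^{1,p}$ with $\zeta\le0$, and fix $\lambda>0$. Put
\[
\delta_\tau:=\sup_{0<t\le T}\|z_\tau(t)-z(t)\|_{L^\infty}\to0,\qquad
\tilde z_\tau:=(z+\lambda\zeta-\delta_\tau)^+ .
\]
Then $0\le\tilde z_\tau\le z_\tau\le z_\tau^-$, so $\tilde z_\tau(t)$ is admissible
in \eqref{d4}. Moreover, $|\nabla\tilde z_\tau|\le|\nabla(z+\lambda\zeta)|$. With
$\rho_\tau:=z_\tau-\tilde z_\tau$ we therefore have
\[
\int_J\io\big(\tfrac1p|\nabla z_\tau|^p+\gamma_\tau\rho_\tau\big)
\le\int_J\io\tfrac1p|\nabla(z+\lambda\zeta)|^p ,
\]
where
\[
\gamma_\tau=\partial_t\widehat z_\tau+\tfrac12\CC[z_\tau^-,z_\tau]e_\tau^-:e_\tau^-+f[z_\tau^-,z_\tau].
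\]
The functions $\rho_\tau$ converge uniformly to $\rho:=\min\{z,-\lambda\zeta\}\ge0$.
Thus the first and third terms of $\gamma_\tau\rho_\tau$ pass to the limit under the
integral. To the second we apply \eqref{eq:lsc} with
$\mathbf A_\tau=\rho_\tau\CC[z_\tau^-,z_\tau]$ and $\mathbf A=\rho\,\CC'(z)$, which
is non-negative by (A1). The gradient term on the left is weakly lower
semicontinuous. After division by $\lambda$ we arrive at
\[
\int_J\io\gamma\min\{z/\lambda,-\zeta\}
\le\int_J\io\frac{|\nabla z+\lambda\nabla\zeta|^p-|\nabla z|^p}{p\lambda}.
\]
As $\lambda\searrow0$, the minimum converges boundedly to $-\zeta\chi_{\{z>0\}}$.
Since $\gamma\in L^1(\Omega_T)$, we conclude that
\begin{equation}\label{eq:vi}
0\le\int_J\io\big(|\nabla z|^{p-2}\nabla z\cdot\nabla\zeta+\chi_{\{z>0\}}\gamma\zeta\big).
\end{equation}
On $\{z>0\}$ we have $\xi=0$, and on $\{z=0\}$ we have
$\gamma+\xi\le\partial_tz\le0$. Hence
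$(\gamma+\xi)\zeta\ge\chi_{\{z>0\}}\gamma\zeta$. Letting $J$ vary, and letting
$\zeta$ run through a countable dense set of non-positive functions in $W^{1,p}$, we
obtain \eqref{w4} from \eqref{eq:vi}. Finally, $\xi\in L^\infty(0,T;L^1)$ because
$e\in L^\infty(0,T;L^2)$, and \eqref{w5} holds because $\xi\le0$ and $\xi z=0$.

\item (Energy inequality)\\
Fix $t\in(0,T]$. By Lemma~\ref{lem:conv}(i), the integrals of $f(z_\tau(t))$ and
$\Psi(c_\tau(t))$ converge. The other terms on the left of \eqref{d5} are lower
semicontinuous by Lemma~\ref{lem:conv}(ii),(iii), by \eqref{eq:lsc} with
$\mathbf A_\tau=\CC(z_\tau(t))$, and by \eqref{eq:vel}. The right side converges,
since $\e(\partial_tb)$ and $g$ lie in $L^1(0,T;L^2)$. Thus
\begin{multline*}
\mathcal E(t)+\tfrac12\|\partial_tu(t)-\partial_tb(t)\|^2+\mathcal D(t)
\le\mathcal E(0)+\tfrac12\|v^0-\partial_tb(0)\|^2\\
+\int_{\Omega_t}\big(\sigma:\e(\partial_tb)+(l-\partial_{tt}b)\cdot(\partial_tu-\partial_tb)\big).
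\end{multline*}
Expand the squares and use
$\int_{\Omega_t}\partial_{tt}b\cdot\partial_tb=\frac12\|\partial_tb(t)\|^2-\frac12\|\partial_tb(0)\|^2$.
The result is \eqref{w6}, which is trivial for $t=0$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{HKRR17}
\small
\bibitem[Cap20]{Cap20} M.~Caponi. Existence of solutions to a phase-field model of
dynamic fracture with a crack-dependent dissipation. \emph{NoDEA Nonlinear
Differential Equations Appl.} 27 (2020). arXiv:1908.01986.

\bibitem[DN91]{DN91} Q.~Du and R.~A.~Nicolaides. Numerical analysis of a continuum
model of phase transition. \emph{SIAM J. Numer. Anal.} 28 (1991), 1310--1322.

\bibitem[FN96]{FN96} M.~Fr\'emond and B.~Nedjar. Damage, gradient of damage and
principle of virtual power. \emph{Int. J. Solids Struct.} 33 (1996), 1083--1103.

\bibitem[Gar00]{Gar00} H.~Garcke. \emph{On mathematical models for phase separation
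in elastically stressed solids}. Habilitation thesis, Universit\"at Bonn, 2000.

\bibitem[HK11]{HK11} C.~Heinemann and C.~Kraus. Existence of weak solutions for
Cahn--Hilliard systems coupled with elasticity and damage. \emph{Adv. Math. Sci.
Appl.} 21 (2011). arXiv:1502.05826.

\bibitem[HK15a]{HK15a} C.~Heinemann and C.~Kraus. Existence of weak solutions for a
hyperbolic-parabolic phase field system with mixed boundary conditions on non-smooth
domains. \emph{SIAM J. Math. Anal.} 47 (2015). arXiv:1502.05856.

\bibitem[HK15b]{HK15b} C.~Heinemann and C.~Kraus. Existence of weak solutions for a
PDE system describing phase separation and damage processes including inertial
effects. \emph{Discrete Contin. Dyn. Syst.} 35 (2015). arXiv:1502.05861.

\bibitem[HKRR17]{HKRR17} C.~Heinemann, C.~Kraus, E.~Rocca and R.~Rossi. A
temperature-dependent phase-field model for phase separation and damage. \emph{Arch.
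Ration. Mech. Anal.} 225 (2017). arXiv:1510.03755.

\bibitem[LOS10]{LOS10} C.~J.~Larsen, C.~Ortner and E.~S\"uli. Existence of solutions
to a regularized model of dynamic fracture. \emph{Math. Models Methods Appl. Sci.}
20 (2010), 1021--1048.

\bibitem[MR06]{MR06} A.~Mielke and T.~Roub\'{\i}\v{c}ek. Rate-independent damage
processes in nonlinear elasticity. \emph{Math. Models Methods Appl. Sci.} 16 (2006),
177--209.

\bibitem[Rou19]{Rou19} T.~Roub\'{\i}\v{c}ek. Models of dynamic damage and
phase-field fracture, and their various time discretisations. In \emph{Topics in
Applied Analysis and Optimisation}, Springer, 2019. arXiv:1906.04110.

\bibitem[RP17]{RP17} T.~Roub\'{\i}\v{c}ek and C.~G.~Panagiotopoulos.
Energy-conserving time discretization of abstract dynamic problems with applications
in continuum mechanics of solids. \emph{Numer. Funct. Anal. Optim.} 38 (2017).
arXiv:1605.09762.

\bibitem[Sim87]{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann.
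Mat. Pura Appl.} 146 (1987), 65--96.
\end{thebibliography}

\end{document}
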